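# The Minimax Risk of Principal Subspace Estimation under an Arbitrary Constraint

Claude

*Autonomous unpublished manuscript*

## Abstract

Cai, Li and Ma bounded the minimax risk of structured principal subspace estimation from below by a local packing number and from above by an entropy integral. The two bounds do not match in general. We close this gap in the matrix denoising model. For every constraint set, rank and signal-to-noise ratio (SNR), the risk is determined, up to constants in the risk and in the SNR, by the local entropy of the set and a two-point term. We then remove the assumption that the signal is well conditioned. This is free above an explicit SNR threshold. Below the threshold it costs an explicit factor, which we prove cannot be improved. The characterization extends, in probability, to the spiked Wishart model. As applications, we obtain the minimax rates of column-sparse and non-negative PCA/SVD for growing rank and unrestricted condition number.

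## 1 Introduction

Prior knowledge such as sparsity or non-negativity can make a principal subspace much easier to estimate. Cai, Li and Ma (2020), henceforth CLM, proposed to treat all such problems together, by letting the subspace range over a general set and measuring the difficulty through the geometry of that set. This paper identifies the geometric quantity that governs the risk, and the range of parameters in which it does so.

### 1.1 Problem Setup

Let $O(p,r)$ be the set of $p\times r$ matrices with orthonormal columns, and let $\mathcal C\subset O(p,r)$ be any nonempty set. The loss is $d(U,U')=\|UU^\top-U'U'^\top\|_F$. We identify $U$ with the projection $P=UU^\top$ when convenient.

**Definition (Matrix Denoising Model).** We observe $Y=M+Z\in\mathbb R^{p\times p_2}$, where $M=U\Gamma V^\top$ and $Z$ has i.i.d. $N(0,\sigma^2)$ entries. Here $U\in\mathcal C$, $V\in O(p_2,r)$ and $\Gamma=\mathrm{diag}(\lambda_1,\dots,\lambda_r)$.

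**Definition (Spiked Wishart Model).** We observe $n$ independent vectors from $N(\mu,U\Gamma U^\top+\sigma^2I_p)$, with $U\in\mathcal C$ and $\mu$ unknown.

In both models the parameter space is specified by
$$t\le\lambda_r\le\dots\le\lambda_1\le Lt,\qquad t>0,\quad L\in[1,\infty].$$
Up to renaming $t$ and $L$, the setting of CLM is that of a fixed finite $L$. We study the minimax risk and its counterpart in probability,
$$\mathcal R^*=\inf_{\hat U}\sup\mathbb E\,d(\hat U,U),\qquad 
\mathcal Q^*=\inf\Big\{x\ge0:\ \inf_{\hat U}\sup\mathbb P\big(d(\hat U,U)>x\big)\le\tfrac14\Big\}.$$

### 1.2 Related Works

1. *General constraints.* The lower bound of CLM uses a local packing of $\mathcal C$. Their upper bound uses Dudley's integral $\Delta(\mathcal C)$ of the normalized differences $(Q-P)/\|Q-P\|_F$, $Q\in\mathcal C$, maximized over $P\in\mathcal C$. It requires an additional SNR condition. They verify that the bounds agree in several examples of bounded rank and leave the general comparison open.

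2. *Particular constraints.* Cai and Zhang (2018) found the unconstrained denoising rate. Cai, Ma and Wu (2013) and Vu and Lei (2013) found the rate of row-sparse PCA. For column sparsity, the bounds of Vu and Lei do not match when the rank is large.

3. *Local entropy.* Estimation by pairwise tests on a net is due to Le Cam (1973) and Birgé (1983, 2006); see also Yang and Barron (1999). Neykov (2022) and Prasadan and Neykov (2024) characterized minimax rates by local entropy for convex and star-shaped sets in Gaussian mean and regression models. Ozminkowski, Jiang and Neykov (2026) treat star-shaped sets of covariance matrices with bounded spectrum, including a rank-one spiked example. Sets of subspaces are not star-shaped, and here $V$ and $\Gamma$ are nuisance parameters whose entropy must not enter the rate.

### 1.3 Main Contribution

First, we give matching bounds for every $\mathcal C$ in the denoising setting of CLM, with no side condition (Theorems 1 and 2). A different estimator is needed, since theirs can be inconsistent when the minimax risk tends to zero polynomially (Proposition 5).

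Second, we settle whether the same formula holds with no bound on $\lambda_1$. It does when $t^2\gtrsim\sigma^2\sqrt{rp_2}$. It fails below this threshold, and we find the worst-case size of the failure up to a constant (Theorem 4).

Third, we treat the Wishart model (Theorem 6) and obtain sharp rates for two problems of growing rank (Theorems 8 and 9).

### 1.4 Organization and Notation

Sections 2 and 3 contain the lower and upper bounds for matrix denoising. Section 4 treats the Wishart model, Section 5 the applications, and Section 6 the remaining questions. Proofs are in the appendices.

The letters $c,C$ denote positive absolute constants, and $\lesssim,\asymp$ hide only such constants. We write $\|\cdot\|$ for the spectral or Euclidean norm, $\langle A,B\rangle=\mathrm{tr}(A^\top B)$, and $\mathbb B(P,\epsilon)$ for a closed ball. For projections of rank $r$,
$$d^2(P,Q)=2r-2\langle P,Q\rangle=2\|(I-Q)P\|_F^2.$$

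## 2 Minimax Lower Bounds via Local Packing

**Definition (local entropy).** Let $H(\epsilon)$ be the logarithm of the largest number of points, with pairwise distances exceeding $\epsilon/2$, in a set $\mathbb B(P,\epsilon)\cap\mathcal C$ with $P\in\mathcal C$. For $a>0$ put
$$\epsilon^*(a)=\sup\{\epsilon>0:H(\epsilon)\ge a\epsilon^2\},\qquad \omega(a)=\sup_{P,Q\in\mathcal C}d(P,Q)\,e^{-a\,d^2(P,Q)},$$
with $\sup\emptyset=0$, and let $\Psi(a)=\epsilon^*(a)\vee\omega(a)$.

All three functions are non-increasing in $a$. The term $\omega$ accounts for exponentially small risks on discrete sets. In the denoising model the effective SNR is
$$s=\frac{t^4}{\sigma^2(t^2+\sigma^2p_2)}.$$

**Theorem 1.** *In the matrix denoising model, for all $\mathcal C,p,p_2,r,t$ and $L$,*
$$\mathcal R^*\ge\tfrac1{12}\Psi(64s),\qquad \mathcal Q^*\ge\tfrac14\epsilon^*(64s).$$

The entropy part of this bound has the form given by CLM. Their divergence estimate for weak signals carries an additive constant and is derived for large $p_2$. Lemma 13 has neither limitation, which allows us to include small packings, every $p_2\ge r$, and the term $\omega$.

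## 3 Risk Upper Bound using Pairwise Tests

Define
$$\kappa=L\wedge\Big(1+\frac{\sigma^2\sqrt{rp_2}}{t^2}\Big)^{1/2}.$$

**Theorem 2.** *In the matrix denoising model, for all $\mathcal C,p,p_2,r,t$ and $L\in[1,\infty]$,*
$$\mathcal R^*\le C\kappa\,\Psi(cs),\qquad \mathcal Q^*\le C\kappa\,\epsilon^*(cs).$$

The estimator runs a tournament on a net of $\mathcal C$. If $L$ is small, two candidates are compared through $YY^\top$. Otherwise the data are projected on the joint span of the two candidates, and the spectrum is flattened so that a few strong directions cannot decide the comparison.

**Corollary 3.** *If $L=O(1)$, or if $t^2\gtrsim\sigma^2\sqrt{rp_2}$, then for every $\mathcal C$,*
$$\Psi(64s)\lesssim\mathcal R^*\lesssim\Psi(cs).$$

Thus the SNR needed to reach a given risk is determined up to constants. For regular sets the constants inside $\Psi$ can be dropped. Suppose that
$$H(\epsilon)\lesssim H(\epsilon')\quad\text{whenever }\epsilon'\le\epsilon.\tag{1}$$
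Rescaling $\epsilon$ gives $\epsilon^*(cs)\asymp\epsilon^*(64s)$. Since $H(d(P,Q))\ge\log2$ for $P\ne Q$, we also have $\epsilon^*(s)\gtrsim\mathrm{diam}(\mathcal C)\wedge s^{-1/2}\gtrsim\omega(cs)$. Corollary 3 then reads $\mathcal R^*\asymp\epsilon^*(s)$.

Theorem 2 also recovers the rate of CLM without their SNR condition. Split a local packing into four shells of width $\epsilon/4$ around its center. Within a shell the normalized differences are more than $1/4$ apart, so $H(\epsilon)\le64\Delta^2(\mathcal C)+\log5$. Hence $\Psi(cs)\lesssim(1+\Delta(\mathcal C))s^{-1/2}\wedge\mathrm{diam}(\mathcal C)$.

One might expect that enlarging some singular values can only help, so that $\kappa$ could be deleted. This is false.

**Theorem 4.** *For every $a\in(0,1]$ there are constants $K_a,C_a$ with the following property. Whenever $p_2\ge4r$, $s\ge1$ and $\kappa\ge K_a$, there are $p\le2r$ and $\mathcal C\subset O(p,r)$ such that*
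$$\mathcal R^*\ge c\sqrt r\qquad\text{and}\qquad\Psi(as)\le C_a\sqrt r/\kappa .$$

Both the factor $\kappa$ and the threshold $t^2\asymp\sigma^2\sqrt{rp_2}$ are therefore sharp. For example, when $s=1$ and $p_2\ge4r$, passing from $L=1$ to $L=\infty$ can multiply the risk by order $r^{1/4}$.

The estimator of CLM is
$$\hat U_{\rm LS}=\arg\max_{U\in\mathcal C}\langle YY^\top,UU^\top\rangle.\tag{2}$$
Least squares is known to be suboptimal in other models (Birgé and Massart, 1993; Chatterjee, 2014), and the same happens here.

**Proposition 5.** *Let $r=p_2=\sigma=L=1$ and $t=C\sqrt{\log p}$ with $C$ large. There are sets $\mathcal C$ for which $\mathcal R^*\lesssim\sqrt{(\log p)/p}$, while the maximal risk of $\hat U_{\rm LS}$ tends to $\sqrt2$ as $p\to\infty$.*

## 4 Structured Eigen Subspace Estimation in the Spiked Wishart Model

In this model put
$$s=\frac{nt^2}{\sigma^2(t+\sigma^2)},\qquad\kappa^2=L\wedge\Big(1+\frac{\sigma^2}{t}\sqrt{\frac rn}\Big).$$

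**Theorem 6.** *In the spiked Wishart model with $n\ge2r+2$, for all $\mathcal C,t$ and $L\in[1,\infty]$,*
$$\tfrac14\epsilon^*(64s)\le\mathcal Q^*\le C\kappa\,\epsilon^*(cs),$$
$$\tfrac1{12}\Psi(64s)\le\mathcal R^*\le C\kappa\,\Psi(cs)+e^{-n}\,\mathrm{diam}(\mathcal C).$$

The last term is negligible under (1) if $n\ge\log(1+t/\sigma^2)$. CLM assume a condition of this type, together with $n\gtrsim r$.

Some additional term is needed in expectation. If $\mathcal C$ consists of two orthogonal lines, the Hellinger affinity shows that $\mathcal R^*\gtrsim(1+t/\sigma^2)^{-n}$, whereas $\Psi(cs)$ decays exponentially in $t$.

A condition $n\gtrsim r$ is needed as well. If $\mathcal C=O(2r,r)$ and $n\le r/2$, even noiseless data leave half of the subspace undetermined, although $\Psi(cs)\to0$ as $t\to\infty$.

## 5 Applications

Many constraints are unions of linear ones. For these, neither the factor $\kappa$ nor the additional Wishart term arises, and least squares suffices. In this section $s$ is the effective SNR of the model in question. In the Wishart model we assume $n\ge2r+2$ and use the sample covariance matrix in (2).

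**Theorem 7.** *Let $\mathcal C$ be closed and contained in a union of $J$ linear subspaces of $\mathbb R^{p\times r}$, each of dimension at most $m$. In both models, for all $t>0$ and $L=\infty$,*
$$\sup\mathbb E\,d(\hat U_{\rm LS},U)\lesssim\sqrt{(m+\log J)/s}\wedge\sqrt r .$$

### 5.1 Sparse PCA/SVD

**Theorem 8.** *Let $\mathcal C$ consist of the matrices in $O(p,r)$ with at most $k$ nonzero entries in each column, where $2\le k\le p/r$. In both models, for all $t$ and $L\in[1,\infty]$,*
$$\mathcal R^*\asymp\sqrt{\frac{rk\log(ep/k)}{s}}\wedge\sqrt r .$$

CLM obtained this rate for bounded $r$ and $L$. The upper bound of Vu and Lei (2013), which holds in a larger sub-Gaussian model, has $rk(r+\log p)$ in the numerator.

### 5.2 Non-Negative PCA/SVD

**Theorem 9.** *Let $\mathcal C$ consist of the matrices in $O(p,r)$ with non-negative entries, where $p\ge2r$. In both models, for all $t$ and $L\in[1,\infty]$,*
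$$\mathcal R^*\asymp\sqrt{\frac{p\log(er)}{s}}\wedge\sqrt r .$$

CLM found that non-negativity does not change the rate when $r$ is bounded. For growing rank it does: the unconstrained dimension $pr$ drops to $p\log(er)$.

## 6 Discussions

Three questions remain.

- When $\kappa$ is large, we locate the risk of an individual set only within a factor $\kappa$. Both ends of this window occur, by Theorems 4 and 8.
- In the Wishart model we do not treat $n<2r+2$, and for irregular sets we do not determine the expected risk below the level $e^{-n}\mathrm{diam}(\mathcal C)$.
- The estimator of Theorem 2 uses $t$, $\sigma$ and $L$, and we make no claim about its computational cost.

## Appendix A. Proof of the Main Theorems

By scaling we take $\sigma=1$. We use Gaussian concentration, Bernstein's and Dudley's inequalities and the standard singular value bounds for Gaussian matrices (Vershynin, 2018). We also use the inequalities of Fano, Pinsker and Bretagnolle–Huber (Tsybakov, 2009).

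A maximal packing is a cover. Iterating the definition of $H$ therefore shows that, for $P\in\mathcal C$,
$$\mathbb B(P,\epsilon)\cap\mathcal C\ \text{ is covered by at most }\ \exp\Big(\sum_{j=0}^{k-1}H(2^{-j}\epsilon)\Big)\ \text{ balls of radius }2^{-k}\epsilon.\tag{3}$$

### A.1 Risk Upper Bounds

**Lemma 10.** *There are $K\asymp\kappa$ and statistics $T(Q,Q')=-T(Q',Q)$, defined for distinct $Q,Q'\in\mathcal C$, with the following property. If $\delta=d(Q,Q')$ and the true projection satisfies $d(P,Q)\le\delta/K$, then*
$$\mathbb P\big(T(Q,Q')\le0\big)\le2e^{-c_0s\delta^2},$$
*where $c_0>0$ is an absolute constant.*

The lemma is proved in Appendix C. It uses only the column space and the singular values of $M$.

**Proof of Theorem 2.** Put $a=c_0s/9$ and $\eta=\epsilon^*(a)$. Let $\mathcal N$ be a maximal subset of $\mathcal C$ with pairwise distances exceeding $2\eta$. This set is finite. Indeed, if $\eta=0$, then all nonzero distances in $\mathcal C$ exceed $\sqrt{(\log2)/a}$.

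Apply (3) with the least $k$ such that $2^{-k}\epsilon\le\eta$, or with $k$ large if $\eta=0$. Each small ball contains at most one point of $\mathcal N$, and $H(x)<ax^2$ for $x>\eta$. Hence
$$|\mathcal N\cap\mathbb B(Q,\epsilon)|\le e^{4a\epsilon^2/3}\qquad(Q\in\mathcal C,\ \epsilon>0).\tag{4}$$

Following Birgé (2006), say that $Q'$ beats $Q$ if $T(Q,Q')\le0$. Let $\rho(Q)$ be the largest distance from $Q$ to a point of $\mathcal N$ that beats it, or $0$ if there is none. Let $\hat P$ minimize $\rho$ over $\mathcal N$.

Choose $Q_1\in\mathcal N$ with $d(P,Q_1)\le2\eta$. Of any two distinct points, one beats the other, so
$$d(\hat P,Q_1)\le\rho(\hat P)\vee\rho(Q_1)=\rho(Q_1).$$
List the other points $Q_2,Q_3,\dots$ of $\mathcal N$ in increasing order of $d_i=d(Q_1,Q_i)$. By (4), $e^{-8ad_i^2}\le i^{-6}$. If $d_i>2K\eta$, Lemma 10 shows that $Q_i$ beats $Q_1$ with probability at most $2e^{-9ad_i^2}\le2i^{-6}e^{-ad_i^2}$. Since $2\sum_{i\ge2}i^{-6}<0.04$,
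$$\mathbb P\big(d(\hat P,P)>(2K+2)\eta\big)\le0.04,\qquad\mathbb E\,d(\hat P,P)\le(2K+2)\eta+\omega(a).\tag{5}$$
This proves the theorem. ∎

**Proof of Theorem 6, upper bounds.** An orthogonal transformation of the sample removes the mean. It leaves the $p\times(n-1)$ matrix
$$Y=U\Gamma^{1/2}X+Z,$$
where $X\in\mathbb R^{r\times(n-1)}$ and $Z$ are independent and standard Gaussian. The matrix $YY^\top$ is proportional to the sample covariance matrix.

Let $\varsigma$ be the least singular value of $X$. As $n-r\ge n/2$, Proposition A.3 of Halko, Martinsson and Tropp (2011) gives
$$\mathbb P\big(\varsigma\le u\sqrt n/(2e)\big)\le u^{n-r},\qquad0<u\le1.\tag{6}$$
For $r=1$ this is the usual chi-square lower tail bound. Thus, with probability at least $1-e^{-n}$, all singular values of $X$ lie in $[c\sqrt n,4\sqrt n]$.

Given such an $X$, we have a denoising model with parameters $p_2=n-1$, $t'=c\sqrt{nt}$ and $L'=C\sqrt L$. Its values of $s$ and $\kappa$ are within constant factors of those in Section 4. Now apply (5), noting that $\hat P\in\mathcal C$ and $0.04+e^{-n}<1/4$. ∎

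**Proof of Proposition 5.** Put $\rho=4t/\sqrt p$. Let $\mathcal C$ consist of $e_1$ and the set
$$\mathcal C'=\{\sqrt{1-\rho^2}\,e_2+\rho w:\ \|w\|=1,\ w\perp e_1,e_2\}.$$
The set $\mathcal C'$ has diameter at most $2\sqrt2\rho$ and lies at distance $\sqrt2$ from $e_1$. For $\epsilon\ge4\sqrt2\rho$ we therefore have $H(\epsilon)\le\log2$, and $H(\epsilon)=0$ if also $\epsilon<\sqrt2$. Hence $\Psi(cs)\lesssim\rho+e^{-2cs}\lesssim\rho$, and Theorem 2 bounds $\mathcal R^*$.

Now let $U=e_1$. With probability tending to one, $|\langle e_1,Y\rangle|\le2t$ and $\max_{u\in\mathcal C'}|\langle u,Y\rangle|\ge3t$. On this event $\hat U_{\rm LS}\in\mathcal C'$. ∎

### A.2 Minimax Lower Bounds

The next three lemmas are proved in Appendix C. Lemma 11 serves the proof of Lemma 10, and Lemmas 12 and 13 are used here. For $\tau>0$ define
$$g(x)=\frac{\tau}{\max(x-p_2+\tau,\ \tau/2)}\in(0,2].$$

**Lemma 11.** *Let $r<m\le2r$, $r\le p_2$ and $\tau\ge C_0\sqrt{rp_2}$, with $C_0$ a large absolute constant. Let $Y=M+Z\in\mathbb R^{m\times p_2}$ with $\mathrm{rank}\,M\le r$. Put $\Omega=MM^\top$, and let $\tilde P$ project on its range. Then $\mathbb E\,g(YY^\top)=b_0I-B$ for a scalar $b_0$ and a matrix $B$ with*
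$$c\,\Omega(\Omega+\tau I)^{-1}-\frac C\tau\tilde P\ \preceq\ B\ \preceq\ 2\tilde P .$$

**Lemma 12** (a version of Tropp, 2012). *Let $V$ be uniform on $O(q,k)$ and let $G\in\mathbb R^{q\times k}$ be standard Gaussian. For every convex $\phi$,*
$$\mathbb E\,\phi\big(qV/\sqrt{q+k+1}\big)\le\mathbb E\,\phi(G).$$

**Lemma 13.** *Let $\mathbb P_U$ be the law of $tUV^\top+Z$, with $V$ uniform on $O(p_2,r)$. Then $\mathrm{KL}(\mathbb P_U\|\mathbb P_{U'})\le2s\,d^2(U,U')$.*

**Proof of Theorem 1 and of the lower bounds in Theorem 6.** In the denoising model, use the laws $\mathbb P_U$ of Lemma 13. In the Wishart model, take $\mu=0$ and $\Gamma=tI$; the divergence then equals $s\,d^2(U,U')/4$. In both cases it is at most $2sd^2$.

Suppose that $H(\epsilon)\ge64s\epsilon^2$, and take a local packing of size $N=e^{H(\epsilon)}\ge2$. Its pairwise divergences are at most $8s\epsilon^2\le\frac18\log N$. Every test among these $N$ laws has maximal error probability at least $1/3$. This follows from Fano's inequality if $N\ge4$, and from Pinsker's inequality applied to two of the laws if $N\le3$.

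An estimator within $\epsilon/4$ of the truth identifies the packing point. Hence $\sup\mathbb P(d>\epsilon/4)\ge1/3$ for every estimator. This gives $\mathcal Q^*\ge\epsilon^*(64s)/4$ and $\mathcal R^*\ge\epsilon^*(64s)/12$.

For two points at distance $\delta$, the triangle and Bretagnolle–Huber inequalities show that the two risks sum to at least $\frac\delta2e^{-2s\delta^2}$. Hence $\mathcal R^*\ge\omega(2s)/4\ge\omega(64s)/4$. ∎

**Proof of Theorem 4.** The idea is to hide a weak signal on a large subspace by placing a few strong random directions in its complement, so that the average covariance is scalar.

*Part I. The set.* Fix a small $h>0$ depending on $a$, and then take $K_a$ large. From $\kappa^2\ge2$ we get $t^2\le\sqrt{rp_2}\le p_2$. Consequently
$$t^4/p_2\le2s,\qquad\kappa^4s\le4r .$$
In particular $r\ge\kappa^4/4$ is large. Put
$$m=\lceil r/(h\kappa^2)\rceil\le2r/(h\kappa^2)\le hr,\qquad q=r-m,\qquad p=2q.$$

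There are at least $e^{cq^2}$ projections of rank $q$ in $\mathbb R^{2q}$ with pairwise distances at least $2D$, where $D=c\sqrt r$ (Pajor, 1998). Select $J=\lfloor e^{asD^2/2}\rfloor$ of them, say $E_1,\dots,E_J$. This is possible because $s\le4r/\kappa^4$. Moreover $\log J\ge asD^2/4\ge10$.

Let $\mathcal C_j$ consist of all $E_j+\Pi$, where $\Pi$ is a projection of rank $m$ with $\Pi E_j=0$. Let $\mathcal C$ contain all orthonormal bases of the subspaces in $\bigcup_j\mathcal C_j$.

Each $\mathcal C_j$ has diameter at most $\sqrt{2m}\le D$, and different $\mathcal C_j$ are at least $D$ apart. For $\epsilon\ge2\sqrt{2m}$, a local packing has at most one point in each $\mathcal C_j$. So $H(\epsilon)=0$ if $\epsilon<D$, and $H(\epsilon)\le\log J<as\epsilon^2$ otherwise. Also $\omega(as)\le\sqrt{2m}\vee\sqrt{2r}\,e^{-aD^2}$. Hence $\Psi(as)\le C_a\sqrt r/\kappa$.

*Part II. The prior.* Draw $j$ uniformly, and then draw $\Pi$ uniformly in the range of $E_j^\perp=I-E_j$. With an independent standard Gaussian $G\in\mathbb R^{p\times p_2}$, set
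$$M=4t\big(E_j+\sqrt{q/m}\,\Pi\big)G/\sqrt{p_2}.$$
Since $p_2\ge4r$, with probability at least $1-2e^{-p_2/32}$ the $r$ nonzero singular values of $M$ lie in $[t,8t\sqrt{q/m}]$. This interval lies in $[t,Lt]$, because $q/m\le h\kappa^2\le L^2/64$.

Put $\theta=16t^2/p_2$. Given $(j,\Pi)$, the columns of $Y$ are i.i.d. $N(0,(1+\theta)(I+\Lambda))$, where
$$\Lambda=b\Big(\Pi-\frac mqE_j^\perp\Big),\qquad b=\frac{\theta q}{(1+\theta)m}.$$
The quantity $\gamma=b^2p_2/q$ satisfies
$$b^2\le\gamma\le512\,sr/m^2\le2048h^2.\tag{7}$$

*Part III. The information.* Let $\mathbb P_j$ be the law of $Y$ given $j$, and let $\mathbb P_0$ be the law with i.i.d. $N(0,1+\theta)$ entries. Let $\Pi'$ be an independent copy of $\Pi$ given $j$, with associated matrix $\Lambda'$. Gaussian integration gives
$$\int\frac{(d\mathbb P_j)^2}{d\mathbb P_0}=\mathbb E\det(I-\Lambda\Lambda')^{-p_2/2}.$$
Put $x=\langle\Pi,\Pi'\rangle$. Then $\mathrm{tr}\,\Lambda\Lambda'=b^2(x-m^2/q)$. Since $\Lambda^2\preceq b^2(\Pi+(m/q)^2E_j^\perp)$, we also have
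$$\|\Lambda\Lambda'\|_F^2=\mathrm{tr}\,\Lambda^2\Lambda'^2\le b^4(x+3m^2/q).$$
For $\|A\|\le1/2$, the power series gives $-\log\det(I-A)\le\mathrm{tr}A+\|A\|_F^2$. The second moment is therefore at most
$$\mathbb E\exp\Big(\frac\gamma2\big[(1+\gamma)qx-(1-3\gamma)m^2\big]\Big).$$

The variable $x$ is distributed as the squared Frobenius norm of the top $m\times m$ block of a uniform element of $O(q,m)$. Put
$$\gamma'=\gamma(1+\gamma)\big(1+(m+1)/q\big)\le\gamma(1+Ch).$$
By Lemma 12, $\mathbb E\,e^{\gamma(1+\gamma)qx/2}\le(1-\gamma')^{-m^2/2}$. The leading terms $\pm\gamma m^2/2$ cancel, and (7) yields
$$I(j;Y)\le\max_j\log\int\frac{(d\mathbb P_j)^2}{d\mathbb P_0}\le Ch\gamma m^2\le Chsr\le\tfrac14\log J$$
for $h$ small enough.

By Fano's inequality, every estimator of $j$ errs with probability at least $2/3$. An estimator within distance less than $D/2$ of $P$ identifies $j$. So, with probability at least $2/3-2e^{-p_2/32}\ge1/2$, the matrix $M$ is in the parameter space and the loss is at least $D/2$. Thus $\mathcal R^*\ge D/4$. ∎

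## Appendix B. Calculation of Metric Entropies

Covering numbers of polynomial images are studied by Zhang and Kileel (2023), and Depersin (2020) uses sign patterns for related statistical purposes. We need the following bound, which does not involve the ambient dimension.

**Lemma 14.** *If $F:\mathbb R^m\to\mathbb R^N$ is a polynomial map of degree at most $4$, then every subset of its image has local entropy at most $Cm$ at all scales.*

*Proof.* After translating and scaling, consider $n_0$ points $x_i$ of the image that lie in the unit ball and are more than $1/2$ apart. The angles between the vectors $(x_i,1)$ are at least $c$. A uniformly random hyperplane through the origin thus separates any given pair of them with probability at least $c$.

By a union bound, some $k=m\vee\lceil C\log n_0\rceil$ hyperplanes separate all pairs and contain none of the vectors. Composing with $F$, we obtain $k$ polynomials of degree at most $4$ in $m$ variables that realize $n_0$ sign vectors in $\{\pm1\}^k$. By Warren's (1968) theorem, for $k\ge m$ there are at most $(16ek/m)^m$ such vectors. So $y=(\log n_0)/m$ satisfies $y\le\log(C(1+y))$, which forces $y\le C$. ∎

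The next lemma bounds an offset process, in the sense of Liang, Rakhlin and Sridharan (2015).

**Lemma 15.** *Let $S\ni0$ be a bounded Euclidean set whose local entropy is at most $\zeta$ at all scales, where $\zeta\ge1$. For a standard Gaussian vector $z$ and $\alpha>0$,*
$$\mathbb E\sup_{x\in S}\big(\langle z,x\rangle-\alpha\|x\|^2\big)\le C\zeta/\alpha .$$

*Proof.* Let $W_\epsilon=\sup\{\langle z,x\rangle:x\in S,\ \|x\|\le\epsilon\}$. By (3) and Dudley's inequality, $\mathbb EW_\epsilon\le C_1\epsilon\sqrt\zeta$. Put $\epsilon_k=2^k\cdot8C_1\sqrt\zeta/\alpha$. The supremum is at most
$$W_{\epsilon_0}+\sum_{k\ge1}(W_{\epsilon_k}-\alpha\epsilon_k^2/4)_+ .$$
The first term has mean at most $C\zeta/\alpha$. By Gaussian concentration, the $k$th summand has mean at most $C\epsilon_ke^{-c\alpha^2\epsilon_k^2}$. These bounds sum to at most $C/\alpha$. ∎

### B.1 Proof of Theorem 7

Consider first the denoising model, and put $\zeta=m+\log J$. All suprema below run over $A=Q-P$ with $Q\in\mathcal C$. Such a matrix satisfies $\mathrm{tr}A=0$, $\|A\|\le1$ and $\|AM\|_F^2\ge t^2\|A\|_F^2/2$.

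For fixed $M$ and $Z$, each of the sets $\{AM\}$, $\{AZ\}$ and $\{A^2Z\}$ contains $0$. By Lemma 14, each has local entropy at most $C\zeta$. So Lemma 15 applies to all three.

Let $Z'$ be an independent copy of $Z$. For symmetric matrices $B_A$ and a deterministic penalty $\pi$,
$$\mathbb E\sup\big[\langle ZZ^\top-p_2I,B_A\rangle-\pi(A)\big]\le\mathbb E\sup\big[2\langle Z',B_AZ\rangle-\pi(A)\big].\tag{8}$$
To see this, replace $p_2I$ by $Z'Z'^\top$ using Jensen's inequality. Then replace $(Z,Z')$ by $(Z+Z',Z-Z')/\sqrt2$, which has the same law.

Let $\Xi=\mathbb E\sup[\|AZ\|_F^2-2p_2\|A\|_F^2]$, which is finite. Apply (8) with $B_A=A^2$ and $\pi=p_2\|A\|_F^2$. Since $\|A^2Z\|_F\le\|AZ\|_F$,
$$\Xi\le\mathbb E\sup\big[2\langle Z',A^2Z\rangle-\tfrac12\|A^2Z\|_F^2\big]+\tfrac12\Xi\le C\zeta+\tfrac12\Xi .$$
Hence $\Xi\le C\zeta$. Next apply (8) with $B_A=A$, and put $\alpha=1\wedge t^2/(8p_2)$. This gives
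$$\mathbb E\sup\Big[\langle ZZ^\top,A\rangle-\frac{t^2}4\|A\|_F^2\Big]\le\mathbb E\sup\big[2\langle Z',AZ\rangle-\alpha\|AZ\|_F^2\big]+\alpha\Xi\le\frac{C\zeta}\alpha.\tag{9}$$

The error $\hat A$ of the estimator (2) satisfies $\langle YY^\top,\hat A\rangle\ge0$. Expanding, we get $\|\hat AM\|_F^2\le2\langle Z,\hat AM\rangle+\langle ZZ^\top,\hat A\rangle$. Therefore
$$\frac{t^2}8\|\hat A\|_F^2\le\Big[2\langle Z,\hat AM\rangle-\frac14\|\hat AM\|_F^2\Big]+\Big[\langle ZZ^\top,\hat A\rangle-\frac{t^2}4\|\hat A\|_F^2\Big].$$
Lemma 15 and (9) now give $\mathbb E\|\hat A\|_F^2\le C\zeta/(\alpha t^2)\le C\zeta/s$.

In the Wishart model, condition on $X$ as in Appendix A.1 and apply this bound with $t^2$ replaced by $t\varsigma^2$. The risk is at most
$$C\sqrt\zeta\ \mathbb E\big[(t\varsigma^2)^{-1/2}+\sqrt n/(t\varsigma^2)\big].$$
Since $n-r\ge3$, (6) gives $\mathbb E\varsigma^{-2}\le C/n$. The risk is thus at most $C\sqrt{\zeta/s}$. Finally, $d\le\sqrt{2r}$ always. ∎

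### B.2 Proof of Theorems 8 and 9

*Upper bounds.* For column sparsity, apply Theorem 7 with $J=\binom pk^r$ and $m=rk$. Orthogonal non-negative columns have disjoint supports, so in Theorem 9 we may take $J=r^p$ and $m=p$.

*Lower bounds.* Let $b\ge1$ and $N\ge r$ satisfy $r+bN\le p$. Consider 0/1 matrices made of $b$ stacked $N\times r$ blocks, where each block has at most one $1$ in each row and each column. Call a column of a block a *cell*. There is a family $\mathcal B$ of such matrices, any two differing in at least $br/4$ cells, with
$$\log|\mathcal B|\gtrsim br\log(eN).$$
If $N<(2e)^4$, use diagonal blocks and the Varshamov–Gilbert bound. Otherwise use blocks with exactly one $1$ in each column. There are at least $(N/e)^{br}$ such matrices, and at most $2^{br}N^{br/4}$ of them differ from a given one in fewer than $br/4$ cells. Greedy selection then gives $|\mathcal B|\ge N^{br/2}$.

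For $0<\epsilon\le\sqrt r$ put $\rho^2=\epsilon^2/(2r)$, and define
$$U_B=\begin{bmatrix}D_B\\ \rho B/\sqrt b\\ 0\end{bmatrix},\qquad D_B=\mathrm{diag}\Big(\sqrt{1-\rho^2\|B_{\cdot j}\|^2/b}\Big)_{j\le r}.$$
Each $U_B$ is orthonormal and non-negative, with at most $b+1$ nonzero entries in each column. It lies within $\epsilon$ of $U_0$, the matrix obtained from $B=0$.

The diagonal entries of $D_B$ are at least $1/\sqrt2$. Comparing the off-diagonal blocks of the projections gives, for distinct $B,B'\in\mathcal B$,
$$d^2(U_B,U_{B'})\ge\frac{2\rho^2}b\|BD_B-B'D_{B'}\|_F^2\ge\frac{\epsilon^2}8 .$$
A ball of radius $\epsilon/8$ thus contains at most one $U_B$. By (3), $\log|\mathcal B|\le H(\epsilon)+H(\epsilon/2)+H(\epsilon/4)$. With the choice $\epsilon^2=r\wedge\log|\mathcal B|/(192s)$, it follows that $\epsilon^*(64s)\ge\epsilon/4$.

For Theorem 8, take $b=k-1$ and $N=\lfloor(p-r)/(k-1)\rfloor\ge r\vee p/(2k)$. For Theorem 9, take $N=r$ and $b=\lfloor p/r\rfloor-1$. Theorems 1 and 6 finish the proof. ∎

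## Appendix C. Proof of Technical Lemmas

**Proof of Lemma 10.** We construct two tests and use the one with the smaller $K$.

*Part I. A test with $K=4L$.* Put $A=Q-Q'$ and
$$T=\langle YY^\top,A\rangle=\langle MM^\top,A\rangle+2\langle Z,AM\rangle+\langle ZZ^\top,A\rangle.$$
Let $\alpha=\|(I-Q')M\|_F$ and $\beta=\|(I-Q)M\|_F$. Since $d(P,Q')\ge3\delta/4$ and $d(P,Q)\le\delta/(4L)$,
$$\alpha\ge\frac{3t\delta}{4\sqrt2},\qquad\beta\le\frac{t\delta}{4\sqrt2}\le\frac\alpha3 .$$
Hence $\langle MM^\top,A\rangle=\alpha^2-\beta^2\ge8\alpha^2/9$ and $\|AM\|_F\le4\alpha/3$.

The Gaussian term is at most $-4\alpha^2/9$ with probability at most $e^{-c\alpha^2}$. Since $\mathrm{tr}A=0$ and $\|A\|\le1$, Bernstein's inequality bounds the same probability for the quadratic term by $\exp(-c\min\{\alpha^4/(p_2\delta^2),\alpha^2\})$. Both bounds are at most $e^{-cs\delta^2}$.

*Part II. A test with $K^2\asymp1+\sqrt{rp_2}/t^2$.* Let $t_0$ be a large absolute constant. If $t\le t_0$, then $s\delta^2\le2rt_0^4/p_2\le2t_0^4$, and the claimed bound exceeds $1$ for small $c_0$. So assume $t>t_0$, and put $\tau=C_0(t^2+\sqrt{rp_2})$.

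Let $\Pi$ project on the joint span of $Q$ and $Q'$, whose dimension $m$ satisfies $r<m\le2r$. View $\tilde Y=\Pi Y$ as an $m\times p_2$ matrix, and define
$$T=\langle g(\tilde Y\tilde Y^\top),\,Q'-Q\rangle .$$
Apply Lemma 11 to $\Pi M$. Since $\mathrm{tr}(Q'-Q)=0$,
$$\mathbb ET=\langle B,\Pi-Q'\rangle-\langle B,\Pi-Q\rangle .$$

We have $\Pi P\Pi\preceq\tilde P$ and $\mathrm{rank}\,\tilde P\le r$. Therefore, for $Q''\in\{Q,Q'\}$,
$$\langle\tilde P,\Pi-Q''\rangle\le r-\langle P,Q''\rangle=d^2(P,Q'')/2.$$
Next, $\Omega\succeq t^2\Pi P\Pi$, and $x/(x+\tau)$ is operator monotone. Hence $\Omega(\Omega+\tau I)^{-1}\succeq\frac{t^2}{t^2+\tau}\Pi P\Pi$. For $K\ge4$ we also have
$$\langle\Pi P\Pi,\Pi-Q'\rangle\ge\langle P,Q-Q'\rangle=\tfrac12\big(d^2(P,Q')-d^2(P,Q)\big)\ge\delta^2/4.$$
Combining these facts,
$$\mathbb ET\ge\delta^2\Big(\frac{ct^2}\tau-\frac C\tau-\frac1{K^2}\Big)\ge\frac{ct^2\delta^2}{2\tau},$$
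provided that $t_0$ is large and $K^2$ is a large constant multiple of $\tau/t^2$.

The scalar function $y\mapsto g(y^2)$ has Lipschitz constant at most $8\sqrt{p_2+\tau}/\tau$. A Lipschitz function acts on symmetric matrices with the same Lipschitz constant in Frobenius norm. Apply this fact to $\begin{bmatrix}0&\tilde Y\\ \tilde Y^\top&0\end{bmatrix}$, whose image has upper left block $g(\tilde Y\tilde Y^\top)$. It follows that $T$ is a $C\delta\sqrt{p_2+\tau}/\tau$-Lipschitz function of $Z$. By Gaussian concentration,
$$\mathbb P(T\le0)\le\exp\Big(-\frac{ct^4\delta^2}{p_2+\tau}\Big)\le e^{-cs\delta^2},$$
where we used $\tau\le C_0(t^2+p_2)$. ∎

**Proof of Lemma 11.** By rotation invariance, assume $M=\sum_{i\le r}\mu_ie_ie_i^\top$ with $\mu_i\ge0$. Flipping the sign of row $i$, together with that of column $i$ when $i\le r$, preserves the law of $Y$. So $\mathbb E\,g(YY^\top)$ is diagonal.

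Rows without signal are exchangeable, and row $m$ is one of them. Thus we may take $B=\mathrm{diag}(b_i)$ with
$$b_i=\mathbb E\big[g(YY^\top)_{mm}-g(YY^\top)_{ii}\big].$$
Here $b_i\le2$, and $b_i=0$ for rows without signal. It remains to bound $b_i$ from below when $\mu=\mu_i>0$.

Write $YY^\top=S+yy^\top$, where $y=\mu e_i+z$ is the $i$th column of $Y$. The matrix $S$ is independent of $y$, and its law is invariant under exchanging the indices $i$ and $m$. Therefore
$$b_i=\mathbb E[W_{ii}-W_{mm}],\qquad W=g(S)-g(S+yy^\top).$$

Consider the event
$$\mathcal E=\{S\succeq(p_2-\tau/10)I,\ \ S_{ii}\le p_2+\tau/10\}.$$
We have $S_{ii}\sim\chi^2_{p_2-1}$. Also $S\succeq Z_1Z_1^\top$, where $Z_1$ consists of the last $p_2-r$ columns of $Z$. With probability at least $1-2e^{-x}$,
$$\|Z_1Z_1^\top-(p_2-r)I\|\le C\big(\sqrt{p_2(m+x)}+m+x\big).$$
So, for any prescribed $c_1>0$, a large enough $C_0$ ensures that $\mathbb P(\mathcal E^c)\le c_1/r$.

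On $\mathcal E$, the matrix $R=g(S)$ equals $\tau(S+(\tau-p_2)I)^{-1}$. It satisfies $\|R\|\le10/9$ and $R_{ii}\ge10/11$. Consequently $R_{im}^2\le\|R\|^2-R_{ii}^2<0.41$, while $R_{ii}^2>0.82$. The Sherman–Morrison formula gives
$$W_{ii}-W_{mm}=\frac{(Ry)_i^2-(Ry)_m^2}{\tau+y^\top Ry}.$$
By Young's inequality, the numerator is at least
$$\mu^2(0.9R_{ii}^2-1.1R_{im}^2)-C\big[(Rz)_i^2+(Rz)_m^2\big]\ \ge\ \mu^2/4-C\big[(Rz)_i^2+(Rz)_m^2\big].$$
The denominator is at least $\tau$, and its conditional mean is at most $\tau+\frac{10}9(\mu^2+m)$. Since $m\le\tau$, Jensen's inequality yields
$$\mathbb E[W_{ii}-W_{mm}\mid S]\ge\frac{\mu^2}{9(\mu^2+\tau)}-\frac C\tau\qquad\text{on }\mathcal E .$$

For every $S$ we have $|W_{ii}-W_{mm}|\le4\wedge8\|y\|^2/\tau$, because $g$ takes values in $(0,2]$ and is $4/\tau$-Lipschitz. The contribution of $\mathcal E^c$ is therefore at most
$$\frac{16c_1}r\Big(\frac{\mu^2}{\mu^2+\tau}+\frac r\tau\Big)$$
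in absolute value. For small $c_1$ we conclude that $b_i\ge c\mu^2/(\mu^2+\tau)-C/\tau$. ∎

**Proof of Lemma 12.** Write $G=V(G^\top G)^{1/2}$. The two factors are independent, and $V$ is uniform. By invariance, $\mathbb E(G^\top G)^{1/2}=aI$ for some $a>0$. Jensen's inequality gives $\mathbb E\phi(aV)\le\mathbb E\phi(G)$.

The singular values $\sigma_i$ of $G$ satisfy
$$\mathbb E\sum\sigma_i=ka,\qquad\mathbb E\sum\sigma_i^2=qk,\qquad\mathbb E\sum\sigma_i^4=qk(q+k+1).$$
By Hölder's inequality, $(qk)^3\le(ka)^2qk(q+k+1)$, so $a\ge q/\sqrt{q+k+1}$. Finally, $x\mapsto\mathbb E\phi(xV)$ is even and convex, hence non-decreasing on $[0,\infty)$. ∎

**Proof of Lemma 13.** The law $\mathbb P_U$ depends only on the span of $U$. We may therefore assume that $U^\top U'=\mathrm{diag}(u)$ with $u\in[0,1]^r$.

Put $\phi(X)=\log\mathbb E_Ve^{t\langle V,X\rangle}$. The density of $\mathbb P_U$ with respect to pure noise is $\exp(\phi(Y^\top U)-rt^2/2)$. For a standard Gaussian $G\in\mathbb R^{p_2\times r}$, the function $f(u)=\mathbb E\,\phi(tV\mathrm{diag}(u)+G)$ is convex. Hence
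$$\mathrm{KL}(\mathbb P_U\|\mathbb P_{U'})=f(\mathbf 1)-f(u)\le\sum_j(1-u_j)\,\partial_jf(\mathbf 1).$$
Let $X=tV+G$ and $\bar V=\mathbb E[V\mid X]$. Then $\nabla\phi(X)=t\bar V$. By symmetry among the columns, $\partial_jf(\mathbf 1)=t^2\,\mathbb E\|\bar V\|_F^2/r$.

Since $r\le p_2$, Lemma 12 gives $\log\mathbb Ee^{\langle A,V\rangle}\le3\|A\|_F^2/(2p_2)$ for all $A$. Apply the Donsker–Varadhan inequality to the posterior law of $V$, with $A=p_2\bar V/3$, and average over $X$. This gives
$$\frac{p_2}6\,\mathbb E\|\bar V\|_F^2\le I(V;X)\le\frac{rt^2}2.$$
Also $\|\bar V\|_F^2\le r$. Thus $\partial_jf(\mathbf 1)\le t^2\min(1,3t^2/p_2)\le4s$. The lemma follows from $\sum_j(1-u_j)\le\sum_j(1-u_j^2)=d^2(U,U')/2$. ∎
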